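\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
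\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Classes and characters without the orbit method]{Counting classes and characters of $p$-groups without the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the formulae of O'Brien and Voll for the numbers of conjugacy classes of each size, and of irreducible characters of each degree, of a finite $p$-group of class less than~$p$. Both formulae come from one change of variables, which turns a product of group commutators into a sum of Lie brackets. The only representation theory needed is Schur's lemma and the orthogonality relations.
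\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite $p$-group. For $i\geq0$, write $\cc_i(G)$ for the number of conjugacy classes of $G$ with $p^i$ elements, and $\ch_i(G)$ for the number of its irreducible complex characters of degree~$p^i$. Each of these sequences sums to the class number~$k(G)$. When $G$ has nilpotency class less than $p$, O'Brien and Voll \cite[Theorems~A and~B]{OV} express both sequences in terms of the bracket of the Lazard Lie ring $\mfg$ of~$G$.

The substantial part of their result is the formula for $\ch_i(G)$, which they deduce from the Kirillov orbit method. The classical proof of the orbit method constructs polarizing subalgebras and induces characters from the corresponding subgroups; see \cite{Kazhdan,Gonzalez}. The simplest proof known to us is due to Drinfeld and is presented by Boyarchenko and Sabitova~\cite{BS}. It identifies the centre of the group algebra with a convolution algebra of functions on~$\mfg$. Either way, one finds every irreducible character of $G$ in order to count them.

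In this paper we count them directly. We show that, for every $n\geq1$, the equations
\[
(x_1,y_1)\cdots(x_n,y_n)=1 \text{ in } G
\qquad\text{and}\qquad
[x_1,y_1]+\dots+[x_n,y_n]=0 \text{ in } \mfg
\]
have the same number of solutions; here $(x,y)$ is the group commutator. The reason is that the first left-hand side equals the second plus terms of higher degree, and these terms can be absorbed by `completing the square'. The case $n=1$ gives the class sizes. As $n$ varies, a formula of Frobenius gives the character degrees.

The ingredients have a history. Our way of completing the square (Lemma~\ref{lem:square}) is the argument by which Massuyeau constructs symplectic expansions over~$\Q$; see \cite[Lemma~2.16]{Massuyeau}. Drinfeld's proof contains a degree-by-degree correction of the same kind, applied to a different identity, and P\'al and Quick \cite[Theorem~1.15]{PQ} obtain related linearizations, in degrees less than $p$, for a class of pro-$p$ groups that includes the surface groups. Aizenbud and Avni \cite{AA} bound representation growth by combining Frobenius's formula with a degeneration of the first equation to the second. Levy \cite{Levy} argues in the direction opposite to ours: he uses \cite{OV} and the orbit method to count solutions of commutator equations. Our contribution is the observation that the change of variables suffices to prove the theorems of~\cite{OV}; we have not found this in the literature.

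The theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. In Section~\ref{sec:comparison} we compare our proof with the one based on~\cite{BS}.

\subsection{Notation}
The centre and the derived subgroup of $G$ are $Z(G)$ and $G'$, and $\Irr(G)$ is its set of irreducible complex characters. Our convention for commutators is $(x,y)=xyx^{-1}y^{-1}$. A Lie ring $\mfg$ has centre $\mfz=Z(\mfg)$ and lower central series $\mfg=\mfg^1\supseteq\mfg^2\supseteq\cdots$, and we put $\mfg'=\mfg^2$. Centralizers are denoted by $C_G(x)$ and $C_\mfg(x)$. For a finite abelian group $M$ we put $\wh{M}=\Hom(M,\C^\times)$. We write $\Z_{(p)}$ for the ring of rationals with denominator prime to~$p$; every Lie ring of $p$-power order is a $\Z_{(p)}$-Lie algebra. Finally, $\N=\{1,2,\dots\}$.

\section{The main results}\label{sec:results}

The statements refer to the Lazard correspondence, which we recall from \cite[\S9.2 and Example~10.24]{Khukhro}. Let $\mfg$ be a Lie ring of $p$-power order and nilpotency class $c<p$. The Hausdorff series $\log(e^Xe^Y)$, truncated after degree $c$, is a Lie polynomial with coefficients in~$\Z_{(p)}$. It defines a product
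\begin{equation}\label{eq:law}
x\star y=x+y+\tfrac12[x,y]+(\text{terms of degrees }3,\dots,c)
\end{equation}
on $\mfg$, to be read as $x+y$ if $c\leq1$. This product makes $\mfg$ a group $\exp(\mfg)$ of class~$c$. Every finite $p$-group $G$ of class $c<p$ is isomorphic to $\exp(\mfg)$ for such a Lie ring $\mfg=\log(G)$, determined up to isomorphism. We identify $G$ with $(\mfg,\star)$, and use nothing else about the correspondence.

\begin{thmABC}[O'Brien--Voll]\label{thm:A}
Suppose that the finite $p$-group $G$ has class less than $p$, and put $\mfg=\log(G)$. Let $\pi_1$ and $\pi_2$ be the projections of
\[
\fS(G)=\{(x,\omega)\in\mfg/\mfz\times\wh{\mfg'} : \omega([x,y])=1\text{ for all }y\in\mfg/\mfz\}
\]
to $\mfg/\mfz$ and to $\wh{\mfg'}$. Then, for all $i\geq0$,
\begin{align*}
\cc_i(G)&=\#\{x\in\mfg/\mfz : |\pi_1^{-1}(x)|=p^{-i}|\wh{\mfg'}|\}\;|Z(G)|\,p^{-i},\\
\ch_i(G)&=\#\{\omega\in\wh{\mfg'} : |\pi_2^{-1}(\omega)|=p^{-2i}|\mfg/\mfz|\}\;|G/G'|\,p^{-2i}.
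\end{align*}
Moreover, $k(G)=|\fS(G)|\,|Z(G)|\,|G'|^{-1}$.
\end{thmABC}

The second theorem expresses these numbers through ranks of matrices. Let $\lri$ be a compact discrete valuation ring of characteristic zero whose residue field $\kk$ has characteristic~$p$. Let $\mfg$ be a finite nilpotent $\lri$-Lie algebra of class less than $p$ such that $\mfg/\mfz$ and $\mfg'$ are $\kk$-vector spaces, with bases $e_1,\dots,e_a$ and $f_1,\dots,f_b$ respectively.

\begin{definition}\label{def:matrices}
Write $[e_i,e_j]=\sum_k\lambda_{ij}^kf_k$ with $\lambda_{ij}^k\in\kk$. The \emph{commutator matrices} of $\mfg$ are the $a\times b$ matrix $A$ and the $a\times a$ matrix $B$ of linear forms given by
\[
A(\mathbf{X})_{ik}=\sum_{j=1}^a\lambda_{ij}^kX_j,\qquad
B(\mathbf{Y})_{ij}=\sum_{k=1}^b\lambda_{ij}^kY_k.
\]
\end{definition}

\begin{thmABC}[O'Brien--Voll]\label{thm:B}
With $\lri$ and $\mfg$ as above, let $\Lri$ be a finite unramified extension of $\lri$ with residue field $\Fq$, where $q=p^f$, and put $G(\Lri)=\exp(\mfg\otimes_\lri\Lri)$. Then every class size and every character degree of $G(\Lri)$ is a power of $q$ and, for all $i\geq0$,
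\begin{align*}
\cc_{if}(G(\Lri))&=\#\{\bfx\in\Fq^a : \rk A(\bfx)=i\}\;|Z(G(\Lri))|\,q^{-i},\\
\ch_{if}(G(\Lri))&=\#\{\bfy\in\Fq^b : \rk B(\bfy)=2i\}\;|G(\Lri)/G(\Lri)'|\,q^{-2i}.
\end{align*}
\end{thmABC}

We deduce both theorems from the next proposition. For $G=\exp(\mfg)$ as in Theorem~\ref{thm:A} and $n\in\N$, define maps $w_n,m_n:\mfg^{\oplus2n}\to\mfg$ by
\begin{align*}
w_n(x_1,y_1,\dots,x_n,y_n)&=(x_1,y_1)\star\dots\star(x_n,y_n),\\
m_n(x_1,y_1,\dots,x_n,y_n)&=[x_1,y_1]+\dots+[x_n,y_n].
\end{align*}

\begin{proposition}\label{prop:key}
There is a permutation $\tau$ of the set $\mfg^{\oplus2n}$ such that $w_n=m_n\circ\tau$. In particular, $|w_n^{-1}(0)|=|m_n^{-1}(0)|$.
\end{proposition}

\begin{example}
If $c=3$, then $\star$ agrees with $+$ on $\mfg'$, and
\[
(x,y)=[x,y]+\tfrac12[x+y,[x,y]]=\bigl[x-\tfrac12[x,y],\;y+\tfrac12[x,y]\bigr].
\]
So we may take $\tau$ to subtract $\frac12[x_j,y_j]$ from $x_j$ and add it to $y_j$, for each~$j$.
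\end{example}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

Until Section~\ref{subsec:B}, $G=\exp(\mfg)$ is any finite $p$-group of class $c<p$. By~\eqref{eq:law},
\begin{equation}\label{eq:commuting}
[x,y]=0\quad\text{implies}\quad x\star y=x+y=y\star x.
\end{equation}
In particular, the identity element of $G$ is $0$ and the inverse of $x$ is~$-x$.

\subsection{Completing the square}
If $c\leq1$, then $w_n=m_n=0$ and Proposition~\ref{prop:key} is trivial. In this subsection we therefore assume that $c\geq2$. Let $L$ be the free nilpotent $\Z_{(p)}$-Lie algebra of class $c$ on $X_1,Y_1,\dots,X_n,Y_n$.

\begin{lemma}[cf.\ {\cite[Lemma~2.16]{Massuyeau}}]\label{lem:square}
If $P\in L$ and $P\equiv\sum_j[X_j,Y_j]$ modulo $L^3$, then there are $U_j,V_j\in L^2$ such that
\[
P=\sum_{j=1}^n[X_j+U_j,\,Y_j+V_j].
\]
\end{lemma}

\begin{proof}
For $U_j=V_j=0$, the error $E=P-\sum_j[X_j+U_j,Y_j+V_j]$ lies in~$L^3$. Suppose that, for some choice of $U_j,V_j\in L^2$, it lies in $L^d$, where $d\geq3$. The module $L^d$ is spanned by the left-normed Lie products of at least $d$ generators. Sorting these by their last factor, we can write
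\[
E=\sum_j\bigl([S_j,Y_j]+[X_j,T_j]\bigr)\qquad\text{with } S_j,T_j\in L^{d-1}\subseteq L^2.
\]
If we add $S_j$ to $U_j$ and $T_j$ to $V_j$, then the error becomes
\[
-\sum_j\bigl([S_j,V_j]+[U_j,T_j]+[S_j,T_j]\bigr)\in[L^{d-1},L^2]\subseteq L^{d+1}.
\]
Since $L^{c+1}=0$, the error vanishes after finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Formula \eqref{eq:law} also makes sense in $L$, and $w_n$ is given by evaluating the element $P=(X_1,Y_1)\star\dots\star(X_n,Y_n)$ of~$L$. Modulo~$L^3$,
\begin{align*}
(X_j,Y_j)&=(X_j\star Y_j)\star\bigl((-X_j)\star(-Y_j)\bigr)\\
&\equiv\bigl(X_j+Y_j+\tfrac12[X_j,Y_j]\bigr)+\bigl(-X_j-Y_j+\tfrac12[X_j,Y_j]\bigr)=[X_j,Y_j],
\end{align*}
and $\star$ agrees with $+$ on~$L^2$. Hence Lemma~\ref{lem:square} applies to~$P$. Let $\sigma:\mfg^{\oplus2n}\to\mfg^{\oplus2n}$ be given by evaluating $U_1,V_1,\dots,U_n,V_n$, and put $\tau(\bfu)=\bfu+\sigma(\bfu)$. Then $w_n=m_n\circ\tau$.

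As $\mfg$ is finite, it remains to show that $\tau$ is injective. Suppose that $\tau(\bfu)=\tau(\bfv)$, so that $\bfu-\bfv=\sigma(\bfv)-\sigma(\bfu)$. If $\bfu\equiv\bfv$ modulo $\mfg^d$ in each coordinate, then $\sigma(\bfu)\equiv\sigma(\bfv)$ modulo $\mfg^{d+1}$, because $\sigma$ involves only Lie products of at least two factors. Thus $\bfu\equiv\bfv$ modulo~$\mfg^{d+1}$. Starting from $d=1$, we obtain $\bfu=\bfv$.
\end{proof}

\subsection{Counting conjugacy classes}
By \eqref{eq:commuting} we have $m_1^{-1}(0)\subseteq w_1^{-1}(0)$. These sets have the same size by Proposition~\ref{prop:key}, so they are equal. In other words, $C_G(x)=C_\mfg(x)$ for every~$x$. Since $C_\mfg(x)$ is the kernel of the additive map $y\mapsto[x,y]$, it follows that
\begin{equation}\label{eq:classes}
Z(G)=\mfz\qquad\text{and}\qquad |G:C_G(x)|=|[x,\mfg]|.
\end{equation}

\subsection{Counting characters}
We now compute both of the numbers compared in Proposition~\ref{prop:key}. The first computation is valid in every finite group and goes back to Frobenius~\cite{Frobenius}; we include the standard proof.

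\begin{lemma}\label{lem:frobenius}
For every $n\in\N$,
\[
\frac{|w_n^{-1}(0)|}{|G|^{2n}}=\frac1{|G|}\sum_{\chi\in\Irr(G)}(\deg\chi)^{2-2n}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible representation with character $\chi$ and degree~$d$. By Schur's lemma, the mean of $\rho(xyx^{-1})$ over $x\in G$ is $d^{-1}\chi(y)\Id$. So the mean of $\rho(xyx^{-1}y^{-1})$ over $x,y\in G$ is $(d|G|)^{-1}\sum_y\chi(y)\rho(y^{-1})$. This operator commutes with $\rho(G)$ and has trace $d^{-1}$, so it equals $d^{-2}\Id$. Taking the trace of its $n$th power, we find that $\chi\circ w_n$ has mean~$d^{1-2n}$. The lemma follows, since $|G|^{-1}\sum_\chi(\deg\chi)\chi$ is the indicator function of the identity element.
\end{proof}

For $\omega\in\wh{\mfg'}$, put
\[
\Rad(\omega)=\{x\in\mfg : \omega([x,y])=1\text{ for all }y\in\mfg\},\qquad r(\omega)=|\mfg:\Rad(\omega)|.
\]
For fixed $x$, the map $y\mapsto\omega([x,y])$ is a character of $(\mfg,+)$. Its mean is $1$ if $x\in\Rad(\omega)$, and $0$ otherwise. Hence $\omega\circ m_1$ has mean $r(\omega)^{-1}$, and $\omega\circ m_n$ has mean~$r(\omega)^{-n}$. Since $|\mfg'|^{-1}\sum_\omega\omega$ is the indicator function of $0$ on $\mfg'$,
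\begin{equation}\label{eq:lie}
\frac{|m_n^{-1}(0)|}{|\mfg|^{2n}}=\frac1{|\mfg'|}\sum_{\omega\in\wh{\mfg'}}r(\omega)^{-n}.
\end{equation}
Proposition~\ref{prop:key}, Lemma~\ref{lem:frobenius} and \eqref{eq:lie} give
\[
\sum_{\chi\in\Irr(G)}(\deg\chi)^{2-2n}=|\mfg/\mfg'|\sum_{\omega\in\wh{\mfg'}}r(\omega)^{-n}\qquad\text{for all }n\in\N.
\]
The sequences $(t^{-n})_{n\in\N}$, for $t\in\N$, are linearly independent by Vandermonde's determinant. Comparing coefficients, we obtain, for every $t\in\N$,
\begin{equation}\label{eq:characters}
t\cdot\#\{\chi\in\Irr(G) : (\deg\chi)^2=t\}=|\mfg/\mfg'|\cdot\#\{\omega\in\wh{\mfg'} : r(\omega)=t\}.
\end{equation}
The group $G$ has $|G/G'|$ linear characters, and $r(\omega)=1$ only for the trivial~$\omega$. So the case $t=1$ reads
\begin{equation}\label{eq:derived}
|G/G'|=|\mfg/\mfg'|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
What remains, here and in the next subsection, is a translation of \eqref{eq:classes} and \eqref{eq:characters} along the lines of~\cite{OV}. The fibre $\pi_1^{-1}(x)$ corresponds to the characters of $\mfg'$ that are trivial on $[x,\mfg]$, and the fibre $\pi_2^{-1}(\omega)$ to $\Rad(\omega)/\mfz$. Therefore
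\[
|\pi_1^{-1}(x)|=\frac{|\wh{\mfg'}|}{|[x,\mfg]|},\qquad
|\pi_2^{-1}(\omega)|=\frac{|\mfg/\mfz|}{r(\omega)}.
\]
By \eqref{eq:classes}, the number of elements of $G$ in classes of size $p^i$ is
\begin{equation}\label{eq:cc}
p^i\cc_i(G)=|Z(G)|\cdot\#\{x\in\mfg/\mfz : |[x,\mfg]|=p^i\}.
\end{equation}
This is the first formula. The second is \eqref{eq:characters} for $t=p^{2i}$, combined with~\eqref{eq:derived}. Finally, $|G'|=|\wh{\mfg'}|$ by \eqref{eq:derived}, so
\[
k(G)=\sum_{x\in G}\frac1{|G:C_G(x)|}
=\frac{|Z(G)|}{|G'|}\sum_{x\in\mfg/\mfz}|\pi_1^{-1}(x)|
=\frac{|Z(G)|\,|\fS(G)|}{|G'|},
\]
as required. \qed

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:B}
Put $\mfh=\mfg\otimes_\lri\Lri$. Since $\Lri$ is a free $\lri$-module of finite rank, $\mfh$ is a Lie ring of $p$-power order and class less than $p$, with $Z(\mfh)=\mfz\otimes_\lri\Lri$ and $\mfh'=\mfg'\otimes_\lri\Lri$. Since $\Lri$ is unramified, $\kk\otimes_\lri\Lri=\Fq$. The chosen bases thus identify $\mfh/Z(\mfh)$ with $\Fq^a$ and $\mfh'$ with $\Fq^b$, and the bracket becomes the $\Fq$-bilinear map with structure constants~$\lambda_{ij}^k$.

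For $\bfx\in\Fq^a$, the $i$th row of $A(\bfx)$ is $[e_i,\bfx]$. Hence $|[\bfx,\mfh]|=q^{\rk A(\bfx)}$, and the assertions about classes follow from \eqref{eq:classes} and \eqref{eq:cc}, applied to~$\mfh$.

Fix a nontrivial character $\psi$ of $(\Fq,+)$. A nonzero $\Fq$-linear form is surjective, so its composite with $\psi$ is nontrivial. It follows, first, that the $q^b$ characters
\[
\omega_\bfy:\mathbf{z}\mapsto\psi\Bigl(\sum_ky_kz_k\Bigr),\qquad\bfy\in\Fq^b,
\]
are distinct, and so exhaust~$\wh{\mfh'}$. Secondly, as $\omega_\bfy([\bfu,\bfv])=\psi(\bfu B(\bfy)\bfv^{\mathsf T})$ for row vectors $\bfu,\bfv\in\Fq^a$, it follows that $\Rad(\omega_\bfy)/Z(\mfh)=\{\bfu : \bfu B(\bfy)=0\}$. Hence $r(\omega_\bfy)=q^{\rk B(\bfy)}$. This rank is even because $B(\bfy)$ is alternating. The assertions about characters now follow from \eqref{eq:characters} and \eqref{eq:derived}, applied to~$\mfh$. \qed

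\section{Comparison with the orbit method}\label{sec:comparison}

To reach Theorem~\ref{thm:A} from the group law \eqref{eq:law} by way of \cite[Sections~1 and~2]{BS} and \cite[Section~3]{OV}, one establishes the following.
\begin{enumerate}
\item Conjugation by $x$ is the additive map $e^{\ad x}$, so that $G$ acts on~$\wh{\mfg}$.
\item There are Lie polynomials $\Phi$ and $\Psi$, with denominators prime to $p$, such that $x\star y=e^{\ad\Phi(x,y)}(x)+e^{\ad\Psi(x,y)}(y)$.
\item Consequently, convolution on $(\mfg,\star)$ and convolution on $(\mfg,+)$ agree on class functions.
\item The primitive idempotents of the resulting algebra correspond both to irreducible characters and, by Fourier transform, to co-adjoint orbits.
\item The stabilizer of $\omega\in\wh{\mfg}$ is its radical, which gives the sizes of the orbits.
\item Centralizers and the derived subgroup of $G$ match their counterparts in~$\mfg$.
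\end{enumerate}
In our proof, steps (1) and (5) disappear, and what is needed of (6) falls out of the count as \eqref{eq:classes} and~\eqref{eq:derived}. Proposition~\ref{prop:key} takes the place of (2) and~(3). The equation solved in its proof is bilinear, so no exponentials have to be expanded and no denominators estimated. Two averages and a comparison of coefficients take the place of~(4). The price is that we do not obtain the values of individual characters, which the orbit method supplies but Theorems~\ref{thm:A} and~\ref{thm:B} do not involve.

\end{document}
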